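\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\d}{{\rm d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\eins}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Lipb}{{\rm Lip}_{\rm b}}
\newcommand{\Cb}{{\rm C}_{\rm b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

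\begin{document}

\title[Wasserstein perturbations: a short proof]{Wasserstein perturbations of Markov
semigroups:\\ a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuhrmann, Kupper, and Nendel showed that iterated Wasserstein perturbations of a Markov
transition semigroup on a separable Banach space converge to a strongly continuous convex
semigroup, whose generator is the reference generator plus a convex function of the norm of
the derivative. We give a short, self-contained proof of this theorem. Every iterate is a
convex monotone operator that lies between the reference semigroup and the one-step operator.
Using only this enclosure, one convex combination yields the continuity properties and the
semigroup law, and a second one transfers the derivative of the one-step operators to the
limit. The proof needs no measurable selection theorem, no auxiliary family of sublinear
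operators, and no general Chernoff theory. It also covers test functions whose derivative is
discontinuous but has a continuous norm.
\end{abstract}

\maketitle

\section{Introduction}

The transition probabilities of a Markov model are rarely known exactly. If the doubt concerns
only some coefficients, such as the drift, one speaks of \emph{parametric} uncertainty. A
\emph{nonparametric} description instead admits all laws near the reference law, for instance
in a Wasserstein distance. Bartl et al.\ \cite{BEK} found that, for L\'evy processes in $\R^d$,
the second description reduces to the first as the time steps become small. Fuhrmann et al.\
\cite{FKN} treated Markov processes
\[
 \Xi_t^x=\psi_t(x)+Y_t,\qquad Y_t\sim\mu_t,
\]
in a separable Banach space, including infinite-dimensional Ornstein--Uhlenbeck processes. They
replace the transition operator $T(t)$ by a worst-case expectation $I(t)$, in which the
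Wasserstein distance from $\mu_t$ is penalised through a convex function $\phi$. Their main
result \cite[Theorem 3.14]{FKN} says that the products of the operators $I(h)$ along dyadic
partitions of $[0,t]$ decrease to a strongly continuous convex semigroup $S(t)$. Its generator
$A$ is obtained from the generator $B$ of $T$ by
\[
 (Au)(x)=(Bu)(x)+\phi^*\big(\|u'(x)\|\big).
\]

The purpose of this note is a short proof of this result, which is Theorem \ref{thm.main}
below. The inequality $I(t)I(s)\leq I(t+s)$ shows that every product $R$ of one-step operators
with total time $t$ is convex, monotone, and satisfies
\begin{equation}\label{eq.intro}
 T(t)\leq R\leq I(t).
\end{equation}
Apart from a Lipschitz bound, we need no other estimate for the products. The difficulty is
that \eqref{eq.intro} bounds values of $R$, whereas the theorem is about differences $Ru-Rv$.
Two convex combinations bridge this gap. If $u$ and $v$ are close on the ball of radius $\rho$,
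then $u$ lies below a combination of $v$ and a multiple of the truncated norm, plus a constant,
in which the latter has weight $1/\rho$. This gives equicontinuity of all operators satisfying
\eqref{eq.intro} on bounded time intervals (Lemma \ref{lem.equi}), and the semigroup law follows
for all times at once. For the generator, we write
\[
 u=\tfrac{1}{1+h}\,I(h)u+\tfrac{h}{1+h}\,(u-g_h),\qquad g_h:=\tfrac{I(h)u-u}{h},
\]
which bounds $RI(h)u-Ru$ from below in terms of $T$ and $I$ alone.

These two steps replace the auxiliary sublinear operators and the tail estimates of
\cite[Lemmas 3.3--3.5]{FKN}, the second application of the theory to those operators, and the
passage from dyadic to general times. The selection theorem on the Wasserstein space behind
\cite[Lemma 3.9]{FKN} is replaced by choosing the largest of finitely many numbers. Beyond
basic measure theory and calculus, we use only the existence of optimal couplings and Ekeland's
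variational principle. The latter removes the need for continuity of $u'$, which is used in
\cite{FKN} but not assumed there. We also restore a factor $e^{ct}$ that is missing from the
Lipschitz bound as stated in \cite{FKN}. Both points are explained in Section
\ref{sec.remarks}.

Several ingredients come from earlier work. The monotone construction, the concatenation of
couplings in Lemma \ref{lem.sub}, the use of H\"older's inequality in Lemma \ref{lem.derivative},
and the telescoping sum for the generator are those of \cite{BEK,FKN}; for the static
sensitivity result, see Bartl et al.\ \cite{BDOW}. Bounding differences of a convex operator by
rescaling is a standard device, which appears in the proof of \cite[Theorem 3.14]{FKN}. Its use
for generators of Chernoff limits is known from Blessing and Kupper \cite{BK}, and our second
convex combination is a one-sided variant of their argument. General approximation theories for
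convex monotone semigroups are developed in \cite{BK} and in Blessing et al.\ \cite{BDKN,BKN}.
Fuhrmann et al.\ \cite{FKN2} build on them to treat more general transport penalties on $\R^d$.
Nendel et al.\ \cite{NNPS} extend the approach of \cite{FKN} to controlled processes on $\R^d$
with Wasserstein balls, and Kupper et al.\ \cite{KNS} obtain convergence rates for a related
Hopf--Lax scheme in the L\'evy case. None of the results of these papers is used here. What we
add is the reduction to \eqref{eq.intro}, together with shorter proofs of the two one-step
lemmas.

Section \ref{sec.setup} fixes the framework and records two elementary tools. Section
\ref{sec.main} contains the proof, and Section \ref{sec.remarks} comments on the statement.
Numbered references to \cite{FKN} follow its arXiv version.

\section{Setup and basic properties}\label{sec.setup}

We work in the framework of \cite{FKN}. Let $X$ be a separable Banach space and
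$K\colon X\to X$ a compact linear operator with $\|Kx\|\leq\|x\|$ for all $x\in X$. (The range of
$K$ is assumed to be dense in \cite{FKN}; we do not need this.) Let $\Lipb$ be the space of
bounded functions $u\colon X\to\R$ such that, for some $L\geq0$,
\[
 |u(x_1)-u(x_2)|\leq L\|K(x_1-x_2)\|\quad\text{for all }x_1,x_2\in X,
\]
and let $\|u\|_\Lip$ be the least such $L$. Put $|u|_r:=\sup_{\|x\|\leq r}|u(x)|$. For bounded
functions, $u_n\to u$ means that
\[
 \sup_{n}\|u_n\|_\infty<\infty\quad\text{and}\quad\lim_{n\to\infty}|u_n-u|_r=0
 \quad\text{for all }r\geq0.
\]
Limits as $h\downarrow0$ are taken along every null sequence. The vector space $\Cb$ consists of
all limits of sequences in $\Lipb$, and $\Cb^1$ consists of all Fr\'echet differentiable
$u\in\Lipb$ with $\|u'(\,\cdot\,)\|\in\Cb$. It is convenient to define operators on the larger
set $\Lc$ of all bounded lower semicontinuous functions on $X$.

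Fix $p\in(1,\infty)$. We write $\Pc_p(X)$ for the Borel probability measures with finite $p$-th
moment and $\|Z\|_p:=(\E\|Z\|^p)^{1/p}$ for an $X$-valued random variable $Z$. The Wasserstein
distance of $\mu,\nu\in\Pc_p(X)$ is
\begin{equation}\label{eq.W}
 \Wc_p(\mu,\nu):=\min\big\{\|Z\|_p\colon Y\sim\mu,\ Y+Z\sim\nu\big\},
\end{equation}
where the minimum is attained by \cite[Theorem 4.1]{Villani}.

The reference model is a time-homogeneous Markov process whose law at time $t$, when started at
$x$, is that of $\psi_t(x)+Y$ with $Y\sim\mu_t\in\Pc_p(X)$. Its Chapman--Kolmogorov equations
say that, for $s,t\geq0$, $x\in X$, and independent $Y\sim\mu_t$ and $Y'\sim\mu_s$,%
\footnote{In \cite{FKN}, these equations are displayed for test functions in $\Cb$ and are used,
as here, as an identity of laws; see the proof of Lemma 3.10 there.}
\begin{equation}\label{eq.CK}
 \psi_s\big(\psi_t(x)+Y\big)+Y'-\psi_{t+s}(x)\sim\mu_{t+s}.
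\end{equation}
Thus the operators $(T(t)u)(x):=\int_Xu(\psi_t(x)+y)\,\mu_t(\d y)$ satisfy $T(t)T(s)=T(t+s)$.

\begin{assumption}
The maps $\psi_t\colon X\to X$ and the measures $\mu_t$ have the following properties.
\begin{enumerate}
\item[(A1)] For some $c\geq0$, each $\psi_t$ is Lipschitz with constant $e^{ct}$.
\item[(A2)] We have $\psi_0={\rm id}$ and $K\psi_t=\psi_tK$ for all $t\geq 0$. For every
$r\geq0$, $\sup_{\|x\|\leq r}\|\psi_h(Kx)-Kx\|\to0$ as $h\downarrow0$.
\item[(A3)] We have $\Wc_p(\mu_h,\delta_0)\to0$ as $h\downarrow0$.
\end{enumerate}
\end{assumption}

Note that \eqref{eq.CK} gives $\mu_0*\mu_0=\mu_0$, so that $\mu_0=\delta_0$, and that (A2) gives
$\psi_h(0)\to0$ as $h\downarrow0$.

\begin{remark}\label{rem.ref}\
\begin{enumerate}
\item[a)] For $v\in\Lipb$, (A2) yields
\[
 |v(\psi_h(x)+y)-v(x)|\leq\|v\|_\Lip\big(\|\psi_h(Kx)-Kx\|+\|y\|\big).
\]
By (A2) and (A3), $T(h)v\to v$ as $h\downarrow0$. Moreover, for all $r\geq 0$,
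\begin{equation}\label{eq.modulus}
 \lim_{\delta\downarrow0}\,\sup\big\{|v(\psi_h(x)+y)-v(x)|\colon
 \|x\|\leq r,\ h\leq\delta,\ \|y\|\leq\delta\big\}=0.
\end{equation}
For small $\delta$, all points in \eqref{eq.modulus} lie in a fixed ball. Hence
\eqref{eq.modulus} extends to every $v\in\Cb$ by approximation.
\item[b)] Let $m(t):=\int_X\|\psi_t(0)+y\|\,\mu_t(\d y)$. By \eqref{eq.CK} and (A1),
$m(t+s)\leq e^{cs}m(t)+m(s)$, and therefore $m(t)\leq Ne^{ct}m(t/N)$ for all $N\in\N$. Since
$m(h)\to0$ as $h\downarrow0$, the function $m$ is bounded on bounded intervals. Using (A1) again,
\begin{equation}\label{eq.moment}
 \sup_{t\leq s}\sup_{\|x\|\leq r}\int_X\|\psi_t(x)+y\|\,\mu_t(\d y)<\infty
 \quad\text{for all }r,s\geq0.
\end{equation}
\end{enumerate}
\end{remark}

The penalisation is a convex lower semicontinuous function $\phi\colon[0,\infty)\to[0,\infty]$
such that $\phi(0)=0$, $\phi\not\equiv0$, and $v\mapsto\phi(v^{1/p})$ is convex. It is
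nondecreasing and grows at least like a positive multiple of $v^p$ at infinity. Hence
\[
 \phi^*(w):=\sup_{v\geq0}\big(vw-\phi(v)\big),\quad w\in\R,
\]
is finite, nonnegative, nondecreasing, and convex; in particular, it is locally Lipschitz. Put
$\phi_0:=\infty\cdot\eins_{(0,\infty)}$ and $\phi_t(v):=t\phi(e^{-ct}v/t)$ for $t>0$. Then
\begin{equation}\label{eq.young}
 vw-\phi_t(v)\leq t\phi^*(e^{ct}w)\quad\text{for all }t,v\geq0\text{ and }w\in\R.
\end{equation}

We close this section with two standard facts. The first one takes the place of measurable
selection.

\begin{lemma}\label{lem.finite}
Let $(f_i)$ be a nonempty family in $\Lc$ with bounded supremum $f$, and let $\xi$ be an
$X$-valued random variable. Then $\E f(\xi)$ is the supremum of $\E\max_{i\in F}f_i(\xi)$ over
all nonempty finite sets $F$ of indices.
\end{lemma}

\begin{proof}
As $X$ is separable, for each rational $\alpha$, countably many of the open sets
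$\{f_i>\alpha\}$ cover $\{f>\alpha\}$. So $f$ is the supremum of a countable subfamily, and
monotone convergence applies.
\end{proof}

The second one is a form of the decrease principle of nonsmooth analysis, cf.\
\cite[Chapter 3]{CLSW}. It follows from Ekeland's principle \cite[Theorem 1.1]{Ekeland}:
\emph{if $f$ is continuous and bounded above on a complete metric space $(V,d)$, if
$\eta,\lambda>0$, and if $f(y)\geq\sup f-\eta$, then there is $w\in V$ with $d(w,y)\leq\lambda$
and $f\leq f(w)+\frac\eta\lambda d(\,\cdot\,,w)$ on $V$.}

\begin{lemma}\label{lem.slope}
If $u\colon X\to\R$ is bounded and Fr\'echet differentiable, $y\in X$, and $\rho\geq0$, then
\[
 \sup_{\|\theta\|\leq\rho}u(y+\theta)-u(y)\geq\rho\inf_{\|\theta\|\leq\rho}\|u'(y+\theta)\|.
\]
\end{lemma}

\begin{proof}
Assume that $\rho>0$. Let $\eta$ exceed the left-hand side and let $0<\lambda<\rho$. Apply
Ekeland's principle to $u$ on the closed ball of radius $\rho$ around $y$. The point $w$ is
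interior, so $\lambda\|u'(w)\|\leq\eta$. Now let $\lambda\uparrow\rho$, and let $\eta$ decrease
to the left-hand side.
\end{proof}

\section{Wasserstein robust semigroups}\label{sec.main}

\begin{definition}
For $t\geq0$, $u\in\Lc$, and $x\in X$, let
\[
 (I(t)u)(x):=\sup_{\nu\in\Pc_p(X)}\bigg(\int_Xu(\psi_t(x)+z)\,\nu(\d z)
 -\phi_t\big(\Wc_p(\mu_t,\nu)\big)\bigg).
\]
\end{definition}

We call a pair $(Y,Z)$ of $X$-valued random variables on some probability space a
\emph{$t$-pair} if $Y\sim\mu_t$ and both $\|Z\|_p$ and $\phi_t(\|Z\|_p)$ are finite. By
\eqref{eq.W} and the monotonicity of $\phi_t$,
\begin{equation}\label{eq.pairs}
 (I(t)u)(x)=\sup_{t\text{-pairs }(Y,Z)}\Big(\E u(\psi_t(x)+Y+Z)-\phi_t(\|Z\|_p)\Big).
\end{equation}

\begin{remark}\label{rem.I}
The following properties can be read off from \eqref{eq.pairs}.
\begin{enumerate}
\item[a)] By Fatou's lemma, each expression under the supremum belongs to $\Lc$ as a function of
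$x$, and so does $I(t)u$. The operator $I(t)$ is convex and monotone, $I(t)0=0$, and
$I(t)(u+\alpha)=I(t)u+\alpha$ for $\alpha\in\R$. Moreover, $I(0)={\rm id}$, and the choice $Z=0$
gives $T(t)\leq I(t)$.
\item[b)] By (A1) and (A2), $\|K(\psi_t(x_1)-\psi_t(x_2))\|\leq e^{ct}\|K(x_1-x_2)\|$. Hence $I(t)$
maps $\Lipb$ into itself, with $\|I(t)u\|_\Lip\leq e^{ct}\|u\|_\Lip$.
\item[c)] If $u\in\Lc$ is $L$-Lipschitz with respect to the norm of $X$, then
\eqref{eq.young} gives
\begin{equation}\label{eq.gap}
 I(t)u\leq T(t)u+t\phi^*(e^{ct}L).
\end{equation}
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem.sub}
For all $s,t\geq0$ and $u\in\Lc$, we have $I(t)I(s)u\leq I(t+s)u$.
\end{lemma}

\begin{proof}
We may assume that $s,t>0$. Fix $x\in X$ and a $t$-pair $(Y,Z)$, and put
$\xi:=\psi_t(x)+Y+Z$. Take finitely many $s$-pairs $(Y_j,Z_j)$, realised independently of
$(Y,Z)$, and put
\[
 f_j(y):=\E u(\psi_s(y)+Y_j+Z_j)-\phi_s(\|Z_j\|_p).
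\]
By \eqref{eq.pairs} and Lemma \ref{lem.finite}, it suffices to show that
\begin{equation}\label{eq.claim}
 \E\max_jf_j(\xi)-\phi_t(\|Z\|_p)\leq(I(t+s)u)(x).
\end{equation}
Let $J$ be the first index at which $f_j(\xi)$ is maximal. Since $J$ is a function of $(Y,Z)$,
the variable $Y_J$ has law $\mu_s$ and is independent of $Y$, and
$\|Z_J\|_p^p=\sum_j\P(J=j)\|Z_j\|_p^p$. The convexity of $v\mapsto\phi_s(v^{1/p})$ therefore gives
\begin{align*}
 \E\max_jf_j(\xi)&=\E u(\psi_s(\xi)+Y_J+Z_J)-\sum_j\P(J=j)\,\phi_s(\|Z_j\|_p)\\
 &\leq\E u(\psi_s(\xi)+Y_J+Z_J)-\phi_s(\|Z_J\|_p).
\end{align*}
Write $\psi_s(\xi)+Y_J+Z_J=\psi_{t+s}(x)+\hat Y+\hat Z$ with
\[
 \hat Y:=\psi_s(\xi-Z)+Y_J-\psi_{t+s}(x),\qquad\hat Z:=\psi_s(\xi)-\psi_s(\xi-Z)+Z_J.
\]
Then $\hat Y\sim\mu_{t+s}$ by \eqref{eq.CK}, and $\|\hat Z\|_p\leq e^{cs}\|Z\|_p+\|Z_J\|_p$ by
(A1). As $\phi$ is nondecreasing and convex,
\[
 \phi_{t+s}(\|\hat Z\|_p)\leq(t+s)\,\phi\bigg(\frac{e^{-ct}\|Z\|_p+e^{-cs}\|Z_J\|_p}{t+s}\bigg)
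 \leq\phi_t(\|Z\|_p)+\phi_s(\|Z_J\|_p).
\]
Inserting the $(t+s)$-pair $(\hat Y,\hat Z)$ into \eqref{eq.pairs} proves \eqref{eq.claim}.
\end{proof}

\begin{definition}
For $t\geq0$, let $\Rc_t$ be the set of all convex monotone operators $R$ from $\Lc$ to the
bounded functions on $X$ such that $T(t)u\leq Ru\leq I(t)u$ for all $u\in\Lc$.
\end{definition}

Every $R\in\Rc_t$ preserves constants and satisfies $\|Ru\|_\infty\leq\|u\|_\infty$. Clearly,
$T(t)$ and $I(t)$ belong to $\Rc_t$. Compositions of convex monotone operators are convex and
monotone, so the semigroup law of $T$ and Lemma \ref{lem.sub} give
\begin{equation}\label{eq.products}
 I(h_1)\cdots I(h_k)\in\Rc_{h_1+\dots+h_k}.
\end{equation}

\begin{lemma}\label{lem.equi}
Let $s\geq0$ and $\Rc:=\bigcup_{t\leq s}\Rc_t$.
\begin{enumerate}
\item[a)] For all $C,r\geq0$, there is $M\geq0$ such that
\[
 |Ru-Rv|_r\leq|u-v|_\rho+M/\rho
\]
for all $R\in\Rc$, $\rho\geq1$, and $u,v\in\Lc$ with $\|u\|_\infty,\|v\|_\infty\leq C$.
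\item[b)] Let $R_n,R\in\Rc$ with $R_nv\to Rv$ for all $v\in\Lipb$. Then $R_nu_n\to Ru$ whenever
$u_n\in\Lc$ and $u_n\to u\in\Cb$.
\item[c)] Let $R_n\in\Rc_{t_n}$ with $t_n\to0$. Then $R_nu_n\to u$ whenever $u_n\in\Lc$ and
$u_n\to u\in\Cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Put $\delta:=|u-v|_\rho$ and $w(x):=2C\min\{\|x\|,\rho\}$. Outside the ball of radius $\rho$,
we have $w/\rho=2C\geq u-v$. Hence, on all of $X$,
\[
 u\leq v+\delta+\tfrac1\rho w\leq\big(1-\tfrac1\rho\big)v+\tfrac1\rho(C+\rho\delta+w).
\]
Apply $R\in\Rc_t$. Since $R$ is monotone and convex, $R\leq I(t)$, and $Rv\geq-C$,
\[
 Ru\leq\big(1-\tfrac1\rho\big)Rv+\tfrac1\rho\big(C+\rho\delta+I(t)w\big)
 \leq Rv+\delta+\tfrac1\rho\big(2C+I(t)w\big).
\]
The function $w$ is $2C$-Lipschitz and at most $2C\|\cdot\|$. By \eqref{eq.gap} and
\eqref{eq.moment}, $|I(t)w|_r$ is bounded uniformly in $\rho\geq1$ and $t\leq s$. The claim
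follows by exchanging $u$ and $v$.

b) Choose $v_k\in\Lipb$ with $v_k\to u$, and a common bound $C$ for all $u_n$ and $v_k$. By a),
\[
 |R_nu_n-Ru|_r\leq|u_n-v_k|_\rho+|R_nv_k-Rv_k|_r+|v_k-u|_\rho+2M/\rho.
\]
Let $n$, $k$, and $\rho$ tend to infinity, in this order.

c) For $v\in\Lipb$, we have $R_nv\to v$ by \eqref{eq.gap} and Remark \ref{rem.ref} a). Apply b)
with $R={\rm id}\in\Rc_0$ and $s=\sup_nt_n$.
\end{proof}

Next, we differentiate the one-step operators at time zero.

\begin{lemma}\label{lem.derivative}
Let $u\in\Cb^1$ and $G:=\|u'(\,\cdot\,)\|$. Then $\phi^*(G)\in\Cb$, and
\[
 D_h:=\frac{I(h)u-T(h)u}{h}\to\phi^*(G)\quad\text{as }h\downarrow0.
\]
\end{lemma}

\begin{proof}
Since $G\in\Cb$ and $\phi^*$ is locally Lipschitz, $\phi^*(G)\in\Cb$. Put $L:=\|u\|_\Lip$, so that
$G\leq L$, and $a:=\phi^*(e^c(L+1))$. By \eqref{eq.gap}, $0\leq D_h\leq a$ for $h\leq1$.

Fix $r\geq0$ and $\ep>0$. By \eqref{eq.modulus}, there is $\delta\in(0,1]$ such that
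\begin{equation}\label{eq.G}
 |G(\psi_h(x)+y)-G(x)|\leq\ep\quad\text{if }\|x\|\leq r,\ h\leq\delta,\ \|y\|\leq2\delta.
\end{equation}
Let $q:=p/(p-1)$ and $\kappa_h:=(\Wc_p(\mu_h,\delta_0)+ah)/\delta$. By (A3), all sufficiently small
$h\in(0,\delta]$ satisfy $\kappa_h\leq1$ and $L\kappa_h^{1/q}\leq\ep$. We show that, for such $h$
and $\|x\|\leq r$,
\begin{equation}\label{eq.two}
 \phi^*\big(G(x)-2\ep\big)\leq D_h(x)\leq\phi^*\big(e^{ch}(G(x)+2\ep)\big).
\end{equation}
This proves the lemma, because $\phi^*$ is uniformly continuous on bounded sets. Below,
$Y\sim\mu_h$ and $\xi:=\psi_h(x)+Y$.

\emph{Upper bound.} For an $h$-pair $(Y,Z)$, we estimate
\[
 \Gamma:=\E[u(\xi+Z)-u(\xi)]-\phi_h(\|Z\|_p).
\]
If $\|Z\|_p>ah$, then \eqref{eq.young} with $w=L+1$ gives $\Gamma\leq ah-\|Z\|_p<0$. Otherwise, the
event $E:=\{\|Y\|+\|Z\|>\delta\}$ has probability at most $\kappa_h$ by Markov's inequality. The
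mean value theorem and \eqref{eq.G} yield
\[
 u(\xi+Z)-u(\xi)\leq\|Z\|\big(G(x)+\ep+L\eins_E\big).
\]
By H\"older's inequality, $\Gamma\leq\|Z\|_p(G(x)+2\ep)-\phi_h(\|Z\|_p)$. In both cases,
\eqref{eq.young} and $\phi^*\geq 0$ give $\Gamma\leq h\phi^*(e^{ch}(G(x)+2\ep))$.

\emph{Lower bound.} Let $v\in[0,a]$ with $\phi(v)<\infty$. Given finitely many vectors $\theta$ of
norm at most $hv$, let $Z$ be the first one that maximises $u(\xi+\theta)$. Then $(Y,Z)$ is an
$h$-pair with $\phi_h(\|Z\|_p)\leq h\phi(v)$. Hence, by Lemma \ref{lem.finite},
\[
 hD_h(x)\geq\E\Big[\sup_{\|\theta\|\leq hv}u(\xi+\theta)-u(\xi)\Big]-h\phi(v).
\]
The integrand is nonnegative. Since $hv\leq\delta$, Lemma \ref{lem.slope} and \eqref{eq.G} show
that it is at least $hv(G(x)-\ep)$ on $\{\|Y\|\leq\delta\}$. As
$L\,\P(\|Y\|>\delta)\leq L\kappa_h\leq\ep$, we obtain
\[
 D_h(x)\geq v\big(G(x)-2\ep\big)-\phi(v).
\]
This also holds if $\phi(v)=\infty$. It holds for $v>a$ as well, because the right-hand side is
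then at most $\phi^*(L+1)-v<0$. The supremum over $v\geq0$ gives \eqref{eq.two}.
\end{proof}

\begin{definition}\label{def.semigroup}
A family of operators $S(t)\colon\Cb\to\Cb$, $t\geq0$, is a \emph{strongly continuous convex
transition semigroup} if
\begin{enumerate}
\item[(i)] each $S(t)$ is convex and monotone, preserves constants, and satisfies
$\|S(t)u\|_\Lip\leq e^{ct}\|u\|_\Lip$ for $u\in\Lipb$;
\item[(ii)] $S(t)S(s)=S(t+s)$ for all $s,t\geq0$;
\item[(iii)] $u_n\to u$ in $\Cb$ implies $S(t)u_n\to S(t)u$, uniformly for $t$ in bounded
intervals;
\item[(iv)] $S(t)u\to u$ as $t\downarrow0$ for every $u\in\Cb$.
\end{enumerate}
Its \emph{generator} is $Au:=\lim_{h\downarrow0}(S(h)u-u)/h$. The domain $D(A)$ consists of those
$u\in\Cb$ for which the limit exists and belongs to $\Cb$. In the same way, we define the
generator $B$ of $T$.
\end{definition}

For $t\geq0$ and $n\in\N_0$, put $t_n:=2^{-n}\lfloor2^nt\rfloor$ and
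\[
 I^n(t):=I(2^{-n})^{\lfloor2^nt\rfloor}I(t-t_n),\qquad
 S(t)u:=\inf_{n\in\N_0}I^n(t)u\quad\text{for }u\in\Lc.
\]
The partition behind $I^{n+1}(t)$ refines the one behind $I^n(t)$. By Lemma \ref{lem.sub}, $S(t)u$
is therefore the decreasing pointwise limit of $I^n(t)u$. By \eqref{eq.products}, $I^n(t)\in\Rc_t$,
and hence $S(t)\in\Rc_t$.

\begin{theorem}[{Fuhrmann, Kupper, and Nendel \cite{FKN}}]\label{thm.main}
Restricted to $\Cb$, the operators $S(t)$ form a strongly continuous convex transition semigroup.
Every $u\in D(B)\cap\Cb^1$ lies in the domain of its generator $A$, and
\[
 (Au)(x)=(Bu)(x)+\phi^*\big(\|u'(x)\|\big)\quad\text{for all }x\in X.
\]
\end{theorem}

\begin{proof}
\emph{Continuity.} For $v\in\Lipb$, Remark \ref{rem.I} b) gives
$\|I^n(t)v\|_\Lip\leq e^{ct}\|v\|_\Lip$, and this bound passes to $S(t)v$. Since $S(t)\in\Rc_t$,
parts a) and c) of Lemma \ref{lem.equi} give (iii) and (iv). If $v_k\in\Lipb$ and $v_k\to u$, then
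$S(t)v_k\in\Lipb$ and $S(t)v_k\to S(t)u$ by part a). So $S(t)$ maps $\Cb$ into $\Cb$, and (i)
holds.

\emph{Semigroup law.} Let $v\in\Lipb$. As $K$ is compact, balls are totally bounded for the
seminorm $\|K\cdot\|$. The uniform Lipschitz bound thus turns pointwise convergence into
$I^n(t)v\to S(t)v$. Now $I^n(t)v=I^n(t_n)I(t-t_n)v$, and $I(t-t_n)v\to v$ by Lemma
\ref{lem.equi} c). Part a) therefore gives $I^n(t_n)v\to S(t)v$, and part b) gives
\begin{equation}\label{eq.joint}
 I^n(t_n)u_n\to S(t)u\quad\text{whenever }u_n\in\Lc\text{ and }u_n\to u\in\Cb.
\end{equation}
For $s,t\geq0$ and $u\in\Cb$, the definition of $I^n$ shows that
\[
 I^n(t+s)u=I^n(t_n)I^n(s_n)u_n\quad\text{with}\quad u_n:=I^n(t+s-t_n-s_n)u.
\]
Here $u_n\to u$ by Lemma \ref{lem.equi} c). Applying \eqref{eq.joint} twice, we obtain
$S(t+s)u=S(t)S(s)u$.

\emph{Generator.} Let $u\in D(B)\cap\Cb^1$ and $g_h:=(I(h)u-u)/h\in\Lipb$. By Lemma
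\ref{lem.derivative},
\[
 g_h\to g:=Bu+\phi^*\big(\|u'(\,\cdot\,)\|\big)\in\Cb\quad\text{as }h\downarrow0.
\]
We have $u=\frac1{1+h}I(h)u+\frac h{1+h}(u-g_h)$. So, for every $R\in\Rc_s$, convexity gives
\[
 RI(h)u-Ru\geq h\big(Ru-R(u-g_h)\big)\geq hF(s,h),
\]
where $F(s,h):=T(s)u-I(s)(u-g_h)$. For $t>0$, write $I^n(t)=I(h_1)\cdots I(h_m)$ with all $h_k>0$.
Apply the last inequality with $R=I(h_1)\cdots I(h_{k-1})$ and $h=h_k$, sum over $k=1,\dots,m$,
and let $n\to\infty$. Together with $S(t)\leq I(t)$, this yields
\[
 \inf_{0\leq s\leq t,\ 0<h\leq t}F(s,h)\leq\frac{S(t)u-u}{t}\leq g_t.
\]
By Lemma \ref{lem.equi} c), $F(s,h)\to u-(u-g)=g$ along every sequence $(s,h)\to(0,0)$. Hence
both bounds converge to $g$ as $t\downarrow0$, so that $u\in D(A)$ and $Au=g$.
\end{proof}

\begin{remark}
As in \cite[Remark 3.15]{FKN}, the dyadic partitions play no special role. If $u\in\Cb$ and
$h_1+\dots+h_m=t$, then $S(t)u=S(h_1)\cdots S(h_m)u\leq I(h_1)\cdots I(h_m)u$. Thus $S(t)u$ is the
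infimum of these products over all partitions of $[0,t]$.
\end{remark}

\section{Remarks on the statement}\label{sec.remarks}

\subsection{The Lipschitz bound}
In \cite[Definition 3.12]{FKN}, property (i) is printed without the factor $e^{ct}$, whereas the
proof given there establishes it with this factor. The two versions agree for $c=0$. For $c>0$,
the factor cannot be dropped. Take $X=\R$, $K={\rm id}$, $\psi_t(x)=e^{ct}x$, $\mu_t=\delta_0$,
and $\phi=\infty\cdot\eins_{(0,\infty)}$. Then $(S(t)u)(x)=u(e^{ct}x)$, and so
$\|S(t)u\|_\Lip=e^{ct}\|u\|_\Lip$.

\subsection{The space of test functions}
The definition of $\Cb^1$ in \cite{FKN}, which we have kept, constrains only the norm of $u'$.
The proof of \cite[Lemma 3.11]{FKN} uses that $u'$ itself is uniformly continuous on bounded sets,
and this is a stronger requirement. For example, let $X=\R^2$ with the $\ell^1$-norm and
$K={\rm id}$, and let $\gamma\colon\R\to\R$ be differentiable with $|\gamma'|\leq1$ and $\gamma'$
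discontinuous. Then $u(x):=\arctan(x_1+\gamma(x_2))$ satisfies
\[
 \|u'(x)\|=\frac{1}{1+(x_1+\gamma(x_2))^2}.
\]
Hence $u\in\Cb^1$, although $u'$ is discontinuous. Lemma \ref{lem.slope} depends only on the norm
of the derivative, which is why Theorem \ref{thm.main} holds on all of $D(B)\cap\Cb^1$.

\end{document}
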